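\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bT{\mathbb{T}}
\def\bZ{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\Bb{\overline{B}}
\def\into{\hookrightarrow}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Mat}{Mat}
\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Cleft principal fibrations over noncommutative spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a principal fibration over a $\theta$-deformed sphere $S^m_\theta$ is cleft, for every $m\geq3$ and every $\theta$, in a stable range which we describe explicitly. In this range a projective module over the polynomial algebra $\A(S^m_\theta)$ is free as soon as its Dirac index vanishes. The range contains all ranks $r\geq 2$ if the parameters are irrational, and also on every noncommutative four-sphere. There the deformation of a classical $G$-bundle, $G$ compact and connected, is cleft exactly when its class in $\pi_{m-1}(G)$ has finite order. The nontrivial fibrations $U(n)\to S^{2n-1}$ become cleft for every $\theta$ that makes the base noncommutative. The bound defining the range is sharp in odd dimensions.
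\end{abstract}

\section{Introduction}
The $SU(2)$ Hopf fibration over the Connes-Landi sphere $S^4_\theta$ is one of the basic examples of a noncommutative principal bundle. Landi and van Suijlekom \cite{LS05} proved that it is a faithfully flat Hopf-Galois extension which is not cleft, the reason being that its associated bundles have nonzero Dirac index. The first half of their theorem has been widely extended. Aschieri, Bieliavsky, Pagani and Schenkel \cite{ABPS} showed that twisting an equivariant principal bundle always gives a principal bundle, and further fibrations over four-spheres were found in \cite{DHL}. Less is known about the second half. A nonzero index is only a sufficient condition for not being cleft, and in \cite{ABPS} a cleaving is carried through a twist of the base only under additional assumptions.

In this paper we turn the index obstruction into a necessary and sufficient condition, for spheres of any dimension and for arbitrary cosemisimple structure Hopf algebras. All the trivializations that we obtain are polynomial.

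In Sect.~\ref{sect:spheres} we attach two numbers to each coordinate subsphere of $S^m_\theta$: its dimension $m_J$, and the dimension $d_J\leq\infty$ of the irreducible representations of the corresponding noncommutative torus. A rank $r$ is in the \emph{stable range} if
\begin{equation}\label{range}
r\geq 2\qquad\mbox{and}\qquad 2\,r\,d_J>m_J\quad\mbox{for all }J.
\end{equation}
For $\theta=0$ this is the condition $2r>m$ familiar from topology. In Sect.~\ref{sect:index} we check that rank and index determine the algebraic $K$-theory class of a module.

The main work is in Sect.~\ref{sect:free} and the two appendices, where we prove that a projective $\A(S^m_\theta)$-module of index zero and of rank in the stable range is free. The closest earlier result is that of Peterka \cite{Pet}, who proved cancellation for the $C^*$-algebras $C(S^3_\theta)$ and $C(S^4_\theta)$ by clutching arguments, which are not available for polynomials. For $\theta=0$ and $m$ odd our statement is a known one, going back to Mohan Kumar and Nori (see \cite{Swa,AF}). That rank two should suffice in the absence of finite-dimensional representations is suggested by theorems of Stafford on Weyl algebras \cite{Sta} and of Artamonov on generic quantum polynomials \cite{Art}. We need no genericity, and the $\theta_{ij}$ may be any mixture of rational and irrational numbers.

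Finally, Sect.~\ref{sect:cleft} contains the criterion for cleftness. For the deformation $P_\theta$ of a classical bundle $P_0$ with compact connected structure group $G$ it reads, in the stable range,
\begin{equation}
P_\theta\mbox{ is cleft}\quad\Longleftrightarrow\quad [P_0]\in\pi_{m-1}(G)\mbox{ has finite order}.
\end{equation}
The fibration of \cite{LS05} is the case of a generator of $\pi_3(SU(2))$. At the other extreme, $U(n)\to S^{2n-1}$ with $n\geq3$ has a cleft deformation if and only if the deformed sphere is noncommutative; so cleftness is not invariant under twisting the base. We also show that the criterion is false without a restriction on the range: if $m=2p+1$ with $p$ prime, the inequality in \eqref{range} for the whole sphere is necessary, for every $r\geq2$ and every $\theta$. We do not decide whether equality can be allowed in \eqref{range} when $m$ is even.

\section{Noncommutative spheres and their representations}\label{sect:spheres}
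Let $m\geq3$ be equal to $2n-1$ or $2n$, let $\theta$ be a real antisymmetric $n\times n$ matrix, and put $\lambda_{ij}=e^{2\pi \mathrm{i}\theta_{ij}}$. The algebra $B=\A(S^m_\theta)$ of \cite{CL,CD} has generators $z_j$, $w_j=z_j^*$ and a central $x$, with relations
\[
z_iz_j=\lambda_{ij}z_jz_i,\quad w_iz_j=\lambda_{ji}z_jw_i,\quad w_iw_j=\lambda_{ij}w_jw_i,\quad \sum_j z_jw_j+x^2=1,
\]
where $x=0$ if $m$ is odd. For $\theta=0$ it is the coordinate ring $\cO(Q)$ of a smooth complex quadric $Q$, homotopy equivalent to $S^m$. The action of $\bT^n$ grades $\cO(Q)$ by $\bZ^n$, with $\deg z_j=-\deg w_j$ the $j$-th basis vector. The algebra $B$ is the \emph{twist} of $\cO(Q)$: the product of elements of degrees $k$ and $l$ is multiplied by
\[
\omega(k,l)=\exp\Big(2\pi \mathrm{i}\sum_{i<j}\theta_{ij}k_il_j\Big).
\]
This rule defines a monoidal autoequivalence of $\bQ^n$-graded vector spaces, so that it applies to graded algebras, modules and bimodules alike.

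For $J\subset\{1,\dots,n\}$, setting $z_j=w_j=0$ for $j\notin J$ gives a sphere of dimension $m_J=m-2(n-|J|)$. Let $T_J$ be the algebra with invertible generators $u_j$, $j\in J$, and relations $u_iu_j=\lambda_{ij}u_ju_i$. If all $\theta_{ij}$ with $i,j\in J$ are rational, the simple $T_J$-modules have a common finite dimension $d_J$, whose square is the rank of $T_J$ over its centre. Otherwise we put $d_J=\infty$.

\begin{defn}
An integer $r$ is in the \textbf{stable range} if \eqref{range} holds for all nonempty $J$. That is, $r\geq2$, and $rd_J\geq|J|$ if $m$ is odd, $rd_J\geq|J|+1$ if $m$ is even.
\end{defn}

\begin{ex}\label{ex:range}
Every $r\geq2$ is in the stable range if all $\theta_{ij}$ with $i\neq j$ are irrational, and also if $m\leq5$ and $B$ is noncommutative. For $m=2n-1\geq5$, the rank $n-1$ is in the stable range exactly when $B$ is noncommutative.
\end{ex}

We shall test matrices on simple modules. A matrix $a\in\Mat_{k\times l}(R)$ over a ring $R$ is left invertible if and only if $a:M^l\to M^k$ is injective for every simple left module $M$. Indeed, the kernel is the space of homomorphisms from the finitely generated module $R^{1\times l}/R^{1\times k}a$ to $M$. A left invertible column is called \emph{unimodular}.

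Let then $M$ be a simple left $B$-module. Since $B$ has countable dimension, the central elements $x$ and $z_jw_j$ act as scalars. Each of the normal elements $z_j,w_j$ acts either as zero or invertibly. Define the \emph{type} $\sigma\in\{0,-,+\}^n$ of $M$ by $\sigma_j=+$ if $z_j$ is invertible on $M$, $\sigma_j=-$ if only $w_j$ is, and $\sigma_j=0$ otherwise. Let $J=J(\sigma)$ be the set where $\sigma_j\neq0$. Put $y_j=z_j$ if $\sigma_j=+$ and $y_j=w_j$ if $\sigma_j=-$, and let $y_\sigma=\prod_{j\in J}y_j$.

Denote by $Q_\sigma$ the variety of points $c\in Q$ at which $y_j=1$ for $j\in J$, $z_j=0$ for $\sigma_j\neq+$, and $w_j=0$ for $j\notin J$. For such $c$ there is a homomorphism
\[
\pi_c:B\to T_J,\qquad z_j\mapsto z_j(c)u_j,\quad w_j\mapsto w_j(c)u_j^{-1},\quad x\mapsto x(c).
\]
Letting $u_j$ act as $z_j$, respectively $w_j^{-1}$, we see that $M$ is the pull-back of a simple $T_J$-module along one of these maps. Order the types componentwise by $0<-<+$. Then $y_\sigma$ acts as zero on the simple modules of type $\sigma'$ unless $\sigma'\geq\sigma$.

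\section{Index and algebraic $K$-theory}\label{sect:index}
Let $E$ be a finitely generated projective right $B$-module. Its rank $\rk E$ is the dimension of its fibre at the character $z_1=w_1=1$, the other generators being zero. For even $m$ we write $\ind E$ for the index of the Dirac operator of \cite{CL,CD} with coefficients in $E$. For odd $m$ we put $\ind E=0$. Both numbers are additive.

Suppose that $E$ is the twist of a graded projective $\cO(Q)$-module $E_0$. Restricting to the circle $z_1w_1=1$, where graded modules have homogeneous bases, one finds $\rk E=\rk E_0$. Twisting also identifies the $E$-valued spinors with the $E_0$-valued ones, and does not change the Dirac operator built from an invariant connection. Hence
\begin{equation}\label{classical}
\ind E=\int_{S^m}\ch(E_0).
\end{equation}
For even $m$ a half-spinor bundle gives a module of index $\pm1$.

\begin{prop}\label{prop:K}
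A finitely generated projective $B$-module is stably free if and only if its index is zero.
\end{prop}
\begin{proof}
The algebra $B$ is noetherian, being a quotient of an iterated skew polynomial ring. As $Q$ is smooth, $\cO(Q)$ has a finite resolution by graded projective bimodules. Its twist shows that $B$ has finite global dimension. So $K_0(B)$ equals the Grothendieck group $G_0(B)$ of all finitely generated modules.

Put $B_k=B/(z_1,\dots,z_k)$. For $k<n$ the sphere relation eliminates $w_{k+1}$ from $B_k[z_{k+1}^{-1}]$. This is therefore an iterated skew polynomial and skew Laurent extension of $\bC$, and its $G_0$ is generated by the free module \cite[Ch.~12]{MR}. The algebra $B_n$ is zero for odd $m$. For even $m$ it is a product of two iterated skew polynomial rings $B_n^\pm$, on which $x=\pm1$. The localization sequences
\[
G_0(B_{k+1})\to G_0(B_k)\to G_0(B_k[z_{k+1}^{-1}])\to0
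\]
show that $G_0(B)$ is generated by the classes $[B_k]$ and $[B_n^\pm]$. The homogeneous element $z_{k+1}$ is not a zero divisor in $B_k$, since it is not one for $\theta=0$. Thus $[B_k]=0$ for $k\geq1$, and in particular $[B_n^-]=-[B_n^+]$.

For odd $m$ it follows that $K_0(B)=\bZ[B]$. For even $m$ the group $K_0(B)$ has two generators and the map $(\rk,\ind)$ has an image of rank two, so this map is injective.
\end{proof}

\section{Vector bundles in the stable range}\label{sect:free}
We now pass from stably free modules to free ones. Throughout this section $r$ is in the stable range, and $e_0,\dots,e_r$ are the standard columns. We write $v\sim v'$ if a product of elementary matrices takes $v$ to $v'$. We treat the finite-dimensional representations of $B$ first, by joining a unimodular column to $e_0$ with a polynomial path. The infinite-dimensional ones will then give no further obstruction.

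The tool that turns paths into matrices is a version of Horrocks' theorem. We follow the arguments of Suslin and Vaserstein for commutative rings (see \cite{Lam}).

\begin{lma}\label{lma:horrocks}
Let $A$ be an algebra which is a finite module over a finitely generated central subalgebra $Z$. Let $U(s)\in A[s]^{r+1}$ be a unimodular column whose leading coefficient $U_\infty$ is unimodular too. Then $U(0)\sim U(1)\sim U_\infty$.
\end{lma}
\begin{proof}
It is enough to prove $U(0)\sim U(1)$, since this can then be applied to $s^{\deg U}U(1/s)$. The elements $t\in Z$ such that $U(a)\sim U(a')$ whenever $a,a'\in Z$ and $a-a'\in tZ$ form an ideal. We show that it lies in no maximal ideal $\fm$. Elementary operations over $R=A[s]$ do not change this ideal.

Write $U=(a_0,\dots,a_r)^{\rm t}$. Over a finite-dimensional algebra, any entry of a unimodular column can be made a unit by adding left multiples of the others. Using this in $A/\fm A$, we arrange that the leading coefficient of $a_0$ is a unit of $A_\fm$. Then $M=R_\fm/R_\fm a_0$ is a finite $Z_\fm$-module. Using it again in the image of $R$ in ${\rm End}_\bC(M/\fm M)$, we arrange that $a_1$ is a unit there. The class of $a_1$ now generates $M/\fm M$, and so it generates $M$ by Nakayama's lemma. Hence $b_0a_0+b_1a_1=t$ for some $b_0,b_1\in R$ and $t\in Z\setminus\fm$.

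Let $a'\equiv a$ modulo $t^2$. Evaluating at $s=a$, put, for $i=0,1$,
\[
\beta_i=(1-a_2)b_i,\qquad \phi=(\beta_0,\beta_1,t,0,\dots,0),\qquad f_i=e_it-e_2\beta_i .
\]
Then $\phi U(a)=t$ and $\phi f_i=0$. For $f=f_iy$ with $y\in A$, the matrix $1+f\phi$ is a product of elementary ones. Indeed, the entry $k=1-i$ of $f$ is zero, and with $\phi'=\phi-\phi_ke_k^{\rm t}$ one has
\[
1+f\phi=(1+f\phi_ke_k^{\rm t})\,[\,1+fe_k^{\rm t},\,1+e_k\phi'\,],
\]
the bracket being the group commutator. So $U(a)\sim U(a)+(f_0y_0+f_1y_1)t$ for all $y_0,y_1\in A$. Choose the $y_i$ so that the first two entries become those of $U(a')$. The remaining entries agree with those of $U(a')$ modulo $t$. They can be corrected because $t\in Aa_0(a')+Aa_1(a')$. Thus the ideal contains $t^2$.
\end{proof}

Let $I\subset B$ be the ideal generated by the products $z_iz_j$, $z_iw_j$, $w_iw_j$ with $\theta_{ij}$ irrational, and put $\Bb=B/I$. This is the twist of a quotient $\cO$ of $\cO(Q)$; let $X\subset Q$ be the corresponding closed set. Replacing the irrational $\theta_{ij}$ by $0$ in $\omega$ does not change $\Bb$, since the products affected are zero. After this replacement $\omega$ factors through $(\bZ/q)^n$ for some $q\geq2$, which we fix. The elements of degree $0$ modulo $q$, that is the invariants of the subgroup $\mu_q^n\subset\bT^n$, form a finitely generated central subalgebra $Z$ of both $\cO$ and $\Bb$, over which both are finite.

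Let $F$ be the group algebra of $(\bZ/q)^n$ twisted by $\omega$, with basis $u^k$. For $c\in X$ we have a homomorphism
\[
\rho_c:\Bb\to F,\qquad \rho_c(b)=\sum_k b_k(c)\,u^k,
\]
where $b_k$ is the component of degree $k$ modulo $q$. Let $J$ be the \emph{support} of $c$, the set of $j$ for which $z_j(c)$ or $w_j(c)$ is nonzero. The image of $\rho_c$ is $F_J=T_J/(u_j^q-1)_{j\in J}$, a product of copies of $\Mat_{d_J}(\bC)$. A column over $F_J$ is unimodular if and only if it is so over $F$. Every simple $\Bb$-module factors through some $\rho_c$, as one sees from Sect.~\ref{sect:spheres} after rescaling the $u_j$ to have $u_j^q=1$. So a column $U(s)$ over $\Bb[s]$ is unimodular as soon as $\rho_c(U(s))$ is, for all $c\in X$ and $s\in\bC$.

Call a polynomial map $\Phi:Q\to Q$ \emph{admissible} if it commutes with $\mu_q^n$ and $\Phi^*$ preserves each ideal $(z_j,w_j)$. Then $\Phi$ preserves $X$, and $\Phi^*$ is an algebra endomorphism of $\Bb$ with $\rho_c\circ\Phi^*=\rho_{\Phi(c)}$. Lastly, $Q^w_L$ denotes the set of points of $Q$ at which $w_j\neq0$ precisely for $j\in L$, and $Q^z_K$ is defined in the same way from $z$. A set of negative dimension is understood to be empty.

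\begin{prop}\label{prop:rational}
Every unimodular column $v\in\Bb^{\,r+1}$ satisfies $v\sim e_0$.
\end{prop}
\begin{proof}
\emph{A generic path.} For $g\in\Bb^{\,r+1}$ put $V(\tau)=v+\tau g+\tau^2e_0$, and let
\[
\Sigma=\{c\in X:\ \rho_c(V(\tau))\mbox{ is not unimodular for some }\tau\in\bC\}.
\]
This set is closed. Indeed, $V$ extends to $\tau\in\mathbb{P}^1$ with the value $e_0$ at infinity, and failure of unimodularity over the semisimple algebra $F$ is a closed condition.

We take $g$ generic in a finite-dimensional space which every $\rho_c$ maps onto its image $F_J^{r+1}$. The non-injective matrices of size $(r+1)d\times d$ have codimension $rd+1$. Since $\tau$ accounts for one parameter, we obtain $\dim(\Sigma\cap S)\leq\dim S-rd_J$ for any finite family of locally closed sets $S\subset X$, each of constant support $J$. The points of $Q_L^w$ with support $J$ form a set of dimension at most $|L|+|J|-1$ for odd $m$, and $|L|+|J|$ for even $m$. In the even case the equation $x^2=1$ lowers this by one when $L\neq\emptyset$. As $r$ is in the stable range, we may therefore assume that for all $L$
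\begin{equation}\label{dimbound}
\dim(\Sigma\cap Q^w_L)\leq|L|-1,\qquad \dim(\Sigma\cap Q^w_L\cap\{x^2=1\})\leq|L|-2 .
\end{equation}
We are free to transport $v$, $g$ and $\Sigma$ by an admissible automorphism with admissible inverse. By Lemma~\ref{lma:noether} in App.~\ref{app:noether}, we may thus suppose that
\begin{equation}\label{normalized}
z:\Sigma\to\bC^n\mbox{ is finite},\qquad \dim(\Sigma\cap Q^z_K)\leq|K|-1\quad\mbox{for all }K.
\end{equation}
It remains to slide $\Sigma$ off to infinity.

\emph{Odd spheres.} The set $z(\Sigma)$ is closed and misses the origin, so $|z|$ is bounded away from zero on $\Sigma$. By \eqref{normalized} we can apply Lemma~\ref{lma:noether} again with $z$ and $w$ interchanged. This leaves $z$ unchanged, and afterwards $|w|$ is bounded away from zero on $\Sigma$ as well. Consider the admissible maps $\Phi_s(z,w)=(sz,s^{-1}w)$ and the closed set
\[
\widetilde\Sigma=\{(c,s)\in X\times\bC^*:\ \Phi_s(c)\in\Sigma\}.
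\]
If $c$ stays bounded on $\widetilde\Sigma$, so do $s$ and $s^{-1}$. Hence $\widetilde\Sigma\to X$ is proper and, being affine, finite. There is then a monic polynomial $h$ over $\cO$ such that $h(s+s^{-1})$ vanishes on $\widetilde\Sigma$. Multiplying together its translates by $\mu_q^n$, we may take its coefficients in $Z$. Put
\[
\tau=(s+s^{-1}-2)^k\,h(s+s^{-1}),\qquad U(s)=s^{2(k+\deg h)}\big(\Phi_s^*v+\tau\,\Phi_s^*g+\tau^2e_0\big).
\]
For large $k$ this is a polynomial in $s$ with constant and leading coefficients $e_0$, and $U(1)=v$. For $s\neq0$ the column $\rho_c(U(s))$ is a nonzero multiple of $\rho_{\Phi_s(c)}(V(\tau(c,s)))$. This is unimodular if $\Phi_s(c)\notin\Sigma$. If $\Phi_s(c)\in\Sigma$, then $\tau(c,s)=0$, and it is unimodular because $v$ is. Lemma~\ref{lma:horrocks} gives $v\sim e_0$.

\emph{Even spheres.} With constants $\gamma_i$ and $\gamma_{ij}=-\gamma_{ji}$, put
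\[
\zeta=\sum_i\gamma_iz_i^q,\qquad \xi_i=\sum_j\gamma_{ij}z_i^{q-1}z_j^q .
\]
At a point of $Q^z_K$ the vanishing of $(\zeta,\xi)$ imposes $|K|$ independent linear conditions on the constants. By \eqref{normalized}, for a generic choice $(\zeta,\xi)$ has no zero on $\Sigma$. Since $\sum z_i\xi_i=0$, the formul{\ae}
\[
\Phi_s:\quad z_i\mapsto z_i,\qquad x\mapsto x+s\zeta,\qquad w_i\mapsto w_i+s^2\xi_i-s\gamma_iz_i^{q-1}(2x+s\zeta)
\]
define admissible maps, with $\Phi_0$ the identity.

The set $\widetilde\Sigma=\{(c,s)\in X\times\bC:\Phi_s(c)\in\Sigma\}$ is again finite over $X$. To see this, take a sequence in it with $c$ bounded. As $z$ is finite on $\Sigma$, the points $\Phi_s(c)$ are bounded. Hence $s\zeta=O(1)$ and $s^2\xi=O(1+|s|)$. If $s$ were unbounded, $(\zeta,\xi)$ would vanish at a limit point in $\Sigma$.

Choose as before a monic $h\in Z[s]$ vanishing on $\widetilde\Sigma$, and put $\tau=s^kh(s)$ and $U(s)=\Phi_s^*v+\tau\,\Phi_s^*g+\tau^2e_0$. This column is unimodular for the same reason as above. For large $k$ one has $U(0)=v$ and $U_\infty=e_0$, and Lemma~\ref{lma:horrocks} applies.
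\end{proof}

\begin{thm}\label{thm:free}
A finitely generated projective $\A(S^m_\theta)$-module whose rank is in the stable range is free if and only if its index is zero.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:K} we have to show that a stably free module $E$ of rank $r$ is free. All larger ranks are in the stable range too, so by descending induction we may assume $E\oplus B\simeq B^{r+1}$. Then $E\simeq B^{r+1}/vB$ with $v$ unimodular. Elementary matrices lift from $\Bb$ to $B$, so Proposition~\ref{prop:rational} allows us to take $v\equiv e_0$ modulo $I$.

We construct a column $f\equiv e_1$ modulo $I$ such that both $(r+1)\times2$ matrices $(v,f)$ and $(e_0,f)$ are left invertible. A simple module of type $\sigma$ with $d_{J(\sigma)}<\infty$ is annihilated by $I$, and both matrices are injective on it for any such $f$. Start with $f=e_1$ and run through the other types in a linear order which refines their partial order. At the type $\sigma$, Lemma~\ref{lma:generic} in App.~\ref{app:generic} makes both matrices injective on all simple modules of that type, by adding to $f$ a column with entries in $y_\sigma B\subset I$. This column acts as zero on the types already treated. At the end both matrices are injective on every simple module.

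Now $vB\oplus fB$ is a free direct summand of $B^{r+1}$, whence $B^{r+1}/vB\simeq B^{r+1}/fB$. In the same way $B^{r+1}/fB\simeq B^{r+1}/e_0B=B^r$.
\end{proof}

\section{Cleft principal bundles}\label{sect:cleft}
Let $H$ be a cosemisimple Hopf algebra and $B\into P$ an $H$-Hopf-Galois extension, with coaction $\Delta_R$. Such an extension is faithfully flat and has a strong connection \cite{Sch,SS,BH}. It is \textbf{cleft} if there is a convolution-invertible colinear map $H\to P$.

Let $V$ be a simple comodule of dimension $k$, with matrix of coefficients $h\in\Mat_k(H)$. The associated module of coequivariant maps is
\[
E_V=\Big\{\xi\in P^k:\ \Delta_R\,\xi_a=\sum_b\xi_b\otimes S(h_{ab})\Big\}.
\]
Evaluating a strong connection on $h$ gives matrices $u\in\Mat_{N\times k}(P)$ and $u'\in\Mat_{k\times N}(P)$ such that $u'u=1$, the columns of $u'$ lie in $E_V$, and $\Delta_Ru_{ia}=\sum_bu_{ib}\otimes h_{ba}$ \cite{BH}. Then $uu'$ is an idempotent over $B$, and $\xi\mapsto u\xi$ identifies the right module $E_V$ with $uu'B^N$.

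Since $H$ is a direct sum of matrix coalgebras, a cleaving map amounts to a choice, for each $V$, of an invertible $k\times k$ matrix over $P$ which transforms like $u$. Such a matrix gives $E_V\simeq B^k$. Conversely, if $E_V\simeq B^k$, then $uu'=ab$ and $ba=1_k$ for matrices $a,b$ over $B$, and $bu$ is invertible with inverse $u'a$. So the extension is cleft if and only if $E_V\simeq B^{\dim V}$ for all simple $V$. Combining this with Theorem~\ref{thm:free}, we have proved our main result.

\begin{thm}\label{thm:main}
Let $H$ be cosemisimple and let $\A(S^m_\theta)\into P$ be any $H$-Hopf-Galois extension. Suppose that the dimension of every nontrivial simple comodule is in the stable range. Then the extension is cleft if and only if
\[
\rk E_V=\dim V\qquad\mbox{and}\qquad\ind E_V=0
\]
for all simple comodules $V$.
\end{thm}

In the setting of \cite{LS05} a single associated bundle decides the question.

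\begin{cor}
Let $\A(S^4_\theta)$ be noncommutative. An $\A(SU(2))$-Hopf-Galois extension of it is cleft if and only if the module associated with $\bC^2$ has rank two and index zero.
\end{cor}
\begin{proof}
Write $E^{(k)}$ for the bimodule associated with ${\rm Sym}^k\bC^2$. Association respects tensor products, so $E^{(1)}\otimes_BE^{(k)}\simeq E^{(k+1)}\oplus E^{(k-1)}$. If $E^{(1)}$ has rank two and index zero, it is free as a right module, and the left side is $E^{(k)}\oplus E^{(k)}$. By induction $E^{(k)}$ has rank $k+1$ and index zero. Now use Example~\ref{ex:range} and Theorem~\ref{thm:main}.
\end{proof}

We turn to deformations of classical bundles. Let $G$ be a compact connected Lie group and $\cO(Q)\into P_0$ a commutative $\A(G)$-Hopf-Galois extension. It is an algebraic principal bundle on $Q$, and has a topological class $[P_0]\in\pi_{m-1}(G)$. Suppose that the action of a finite cover of $\bT^n$ lifts to $P_0$ and commutes with $G$, so that $P_0$ is graded. Its twist $P_\theta$ is then an $\A(G)$-Hopf-Galois extension of $B$ \cite{ABPS}.

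\begin{thm}\label{thm:toric}
Suppose that the dimension of each irreducible representation of $G$ is either one or in the stable range. Then $\A(S^m_\theta)\into P_\theta$ is cleft if and only if $[P_0]$ has finite order. The hypothesis holds for every $G$ if all $\theta_{ij}$, $i\neq j$, are irrational, or if $m\leq5$ and the sphere is noncommutative.
\end{thm}
\begin{proof}
Each $E_V$ is the twist of the classical associated module, so it has rank $\dim V$ and its index is given by \eqref{classical}. For $m\geq3$ the ring $\cO(Q)$ is factorial and its units are constant. A graded projective module of rank one thus has a generator which is unique up to a scalar, hence homogeneous, and its twist is free. By Theorem~\ref{thm:free}, $P_\theta$ is therefore cleft exactly when all the numbers \eqref{classical} vanish.

The components of the Chern characters of representations span $H^m(BG;\bQ)$, and $BG$ is rationally a product of Eilenberg-MacLane spaces of even degrees. So these numbers vanish exactly when $[P_0]$ is zero in $\pi_m(BG)\otimes\bQ$.
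\end{proof}

Over an odd sphere, then, all these bundles are cleft. In particular, consider the bundle $U(n)\to S^{2n-1}$ with structure group $U(n-1)$, on which $\bT^n$ acts by left multiplication.

\begin{cor}\label{cor:frame}
For $n\geq3$ the $\theta$-deformation of $U(n)\to S^{2n-1}$ is cleft if and only if $\A(S^{2n-1}_\theta)$ is noncommutative.
\end{cor}
\begin{proof}
An irreducible representation of $U(n-1)$ has dimension one or at least $n-1$. In the noncommutative case Example~\ref{ex:range} and Theorem~\ref{thm:toric} apply. In the commutative case the twist is trivial, and the vector bundle associated with $\bC^{n-1}$ represents a generator of $\pi_{2n-2}(U(n-1))=\bZ/(n-1)!$. So it is not free.
\end{proof}

For $n=3$ and $\lambda_{12}\lambda_{23}\lambda_{31}\neq1$ one can see directly how the classical obstruction disappears. Suppose that a nonzero vector of a simple module were annihilated by $z_1-z_3$ and $z_2-z_3$. By the sphere relation $z_3$ would act invertibly. The vector would then be fixed by $z_3^{-1}z_1$ and $z_3^{-1}z_2$, which commute only up to the factor $\lambda_{12}\lambda_{23}\lambda_{31}$. This is impossible, so $(z_1-z_3,z_2-z_3)^{\rm t}$ is unimodular and $(z_1,z_2,z_3)^{\rm t}\sim e_0$.

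The commutative case of Corollary~\ref{cor:frame} shows that the bound \eqref{range} cannot be lowered in any odd dimension $m\geq5$. Its dependence on $d_J$ is also the right one.

\begin{prop}\label{prop:sharp}
Let $m=2p+1$ with $p$ prime, and let $d=d_{\{1,\dots,n\}}$. If $r\geq2$ and $2rd\leq m$, there is an $\A(SU(r))$-Hopf-Galois extension of $\A(S^m_\theta)$ which is not cleft, although $\rk E_V=\dim V$ and $\ind E_V=0$ for all $V$.
\end{prop}
\begin{proof}
Asok, Fasel and Hopkins \cite[Sect.~2.2]{AFH} lift a class $\alpha\in\pi_{2p}(SU(2))$ with nonzero $p$-primary part to an $\mathbb{A}^1$-homotopy class $S^{p-1}\wedge\mathbb{G}_m^{\wedge(p+1)}\to SL_2$. The quadric $Q$ is $\mathbb{A}^1$-equivalent to the suspension of the source. By Morel's representability theorem (see \cite{AF}), there is an algebraic $SL_2$-bundle on $Q$ of topological class $\alpha$. Let $P_0$ be its extension to $SL_r$, and $E_0$ the associated bundle of rank $r$.

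Let $u_j\mapsto U_j$ be an irreducible representation of $T_{\{1,\dots,n\}}$. Taking determinants gives $\lambda_{ij}^d=1$, and we rescale so that $U_j^d=1$. The elements $z_j^d$, $w_j^d$ and $z_jw_j$ are central in $B$. Expanding $(\sum z_jw_j)^{nd}=1$ gives $\sum z_j^db_j=1$, with the $b_j$ polynomials in these elements. Thus $z_j\mapsto z_j^d$, $w_j\mapsto b_j$ maps $\cO(Q)$ to the centre of $B$. The base change $P=B\otimes_{\cO(Q)}P_0$ is a Hopf-Galois extension of $B$ with the stated ranks, and the indices vanish since $m$ is odd.

Map $B$ to $\Mat_d(C(S^m))$ by $z_j\mapsto z_jU_j$ and $w_j\mapsto\bar z_jU_j^{-1}$. On $\cO(Q)$ this induces the pull-back along a map $\varphi:S^m\to Q$ of degree $d^n$. If $P$ were cleft, $(\varphi^*E_0)^{\oplus d}$ would be trivial, and $d^{n+1}\alpha$ would vanish in $\pi_{2p}(SU(rd))$. But $d<p$ and $rd\leq p$. By Serre's theorem $\pi_{2p+1}(S^{2j-1})$ is finite of order prime to $p$ for $3\leq j\leq p$. The fibrations $SU(j-1)\to SU(j)\to S^{2j-1}$ then show that the $p$-primary part of $\pi_{2p}(SU(2))$ injects into $\pi_{2p}(SU(rd))$, a contradiction.
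\end{proof}

\appendix
\section{Generic difference operators}\label{app:generic}
Here we treat the types $\sigma$ for which $J=J(\sigma)$ has $d_J=\infty$. We realize the elements of $T=T_J$ as difference operators and count equations against unknowns. The statement is an analogue of Gromov's theorem on generic underdetermined differential operators \cite[2.3.8]{Gro}.

Choose a subgroup $\Lambda\subset\bZ^J$ which contains $\deg y_\sigma$ and is maximal among those whose monomials commute. These monomials span a Laurent polynomial ring $C\subset T$, whose characters form a complex torus $\widehat C$. The group $\Pi=\bZ^J/\Lambda$ is infinite, since $d_J=\infty$. Pick monomials $u_g$ representing the elements $g\in\Pi$, with $u_0=1$, so that $T=\bigoplus_gCu_g$. For $\chi\in\widehat C$ put $\chi_g(a)=\chi(u_gau_g^{-1})$. By the maximality of $\Lambda$, the characters $\chi_g$, $g\in\Pi$, are pairwise distinct.

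\begin{lma}\label{lma:functional}
Let $M$ be a simple $T$-module and $0\neq\psi\in M$. There are $\chi\in\widehat C$ and a linear form $\varphi$ on $M$ with $\varphi(\psi)\neq0$ and $\varphi(a\,\cdot)=\chi(a)\varphi$ for all $a\in C$.
\end{lma}
\begin{proof}
Let $\fp$ be maximal among the annihilators in $C$ of nonzero vectors. It is prime, and the subspace $M^\fp$ that it annihilates is torsion-free over $C/\fp$. Distinct conjugates of $\fp$ under monomials are incomparable, so the sum of the corresponding subspaces is direct. This sum is a $T$-submodule, hence all of $M$. Thus $M^\fp$ is a direct summand over $C$, and there is a nonzero $C$-linear map from $M$ to the fraction field of $C/\fp$.

The image is spanned by countably many rational functions on the variety of $\fp$. Evaluation at a point where all are regular and one is nonzero gives a nonzero form $\varphi$ which is an eigenvector for $C$. Since $T\psi=M$, some $\varphi(u_g\psi)$ is nonzero, and we replace $\varphi$ by $\varphi(u_g\,\cdot)$.
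\end{proof}

Given $\varphi$, each vector $\psi$ defines a function $\psi_g=\varphi(u_g\psi)$ on $\Pi$. Write $u_ku_g=\kappa_{k,g}u_{k+g}$, where $\kappa_{k,g}$ is a unit of $C$. An element $a=\sum a_gu_g$ of $T$ then acts by
\begin{equation}\label{difference}
(a\psi)_k=\sum_g\chi_k(a_g)\,\chi(\kappa_{k,g})\,\psi_{k+g}.
\end{equation}

\begin{lma}\label{lma:generic}
Let $r\geq2$, let $v_1,v_2\in B^{r+1}$ be unimodular, and let $f\in B^{r+1}$. There is a column $h$ with entries in $y_\sigma B$ such that $(v_1,f+h)$ and $(v_2,f+h)$ are injective on every simple module of type $\sigma$.
\end{lma}
\begin{proof}
Write $\Pi=\bZ^e\times\Pi_{\rm tors}$, where $e\geq1$, and let $S_b=[-b,b]^e\times\Pi_{\rm tors}$. For $Y\subset\Pi$ finite,
\[
|Y+S_{b+a}|\leq(1+a/b)^e\,|Y+S_b| .
\]
One sees this by enlarging the box in one direction at a time: each line in that direction meets the set in intervals of length greater than $2b$.

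Choose $a$ such that the entries of $\pi_c(v_i)$ and $\pi_c(f)$ lie in $\bigoplus_{g\in S_a}Cu_g$ for all $c\in Q_\sigma$. Next choose $b\geq\max(a,1)$ with
\[
(1+a/b)^e\leq\tfrac54,\qquad |S_b|>2\dim(Q_\sigma\times\widehat C).
\]
As $\Pi$ has polynomial growth, there is an $R$ such that every subset $Y\subset\Pi$ containing $0$ satisfies
\begin{equation}\label{growth}
|Y\cap S_{l+2b}|\leq\tfrac54\,|Y\cap S_l|\qquad\mbox{for some }0\leq l\leq R .
\end{equation}
Finally, let $C'\subset C$ be a span of finitely many monomials whose elements take arbitrary values at any $|S_{R+b}|$ distinct characters. Multiplying $C'$ by a power of the unit $\pi_c(y_\sigma)\in C$ preserves this property. After doing so with a high power, $\bigoplus_{g\in S_b}C'u_g$ is the image of a finite-dimensional space of polynomials in the $y_j$ divisible by $y_\sigma$. On this space $\pi_c$ does not depend on $c$. Let $\cW$ be the space of columns with entries in it. We show that a generic $h\in\cW$ works for $v=v_1$, and likewise for $v_2$.

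Suppose that $(v,f+h)$ is not injective on a simple module of type $\sigma$, belonging to $c\in Q_\sigma$. Then $(f+h)\psi=v\psi'$ for vectors $\psi,\psi'$ not both zero, and $\psi\neq0$ since $v$ is unimodular. Take $\chi$ and $\varphi$ from Lemma~\ref{lma:functional}. Let $Y\ni0$ be the support of the function $\psi_g$, choose $l$ as in \eqref{growth}, and put
\[
Y'=Y\cap S_{l+2b},\qquad N=(Y\cap S_l)+S_b .
\]
There are finitely many possibilities for $(l,Y')$, and they determine $N$. We have the $(r+1)|N|$ scalar equations
\begin{equation}\label{system}
((f+h)\psi)_k=(v\psi')_k,\qquad k\in N.
\end{equation}
By \eqref{difference} they are algebraic equations in $h$, $c$, $\chi$, the nonzero numbers $\psi_g$ with $g\in Y'$, and the numbers $\psi'_g$ with $g\in N+S_a$. Each of the last two families has at most $\frac54|N|$ members.

When all variables except $h$ are fixed, \eqref{system} is a system of independent affine equations for $h$. Indeed, given $k\in N$, there is a $g\in S_b$ with $k+g\in Y'$, and there is an element $\delta\in C'$ which is nonzero at $\chi_k$ and zero at all other $\chi_{k'}$, $k'\in N$. Adding $\delta u_g$ to one entry of $h$ changes exactly one equation. The variety of solutions therefore has dimension at most
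\[
\dim\cW+\dim(Q_\sigma\times\widehat C)+\tfrac52|N|-3|N| .
\]
This is less than $\dim\cW$, because $|N|\geq|S_b|$. So the columns $h$ which fail lie in a proper closed subset of $\cW$.
\end{proof}

\section{Noether normalization on the quadric}\label{app:noether}
We need a version of Noether's normalization lemma which uses only admissible automorphisms of $Q$. As in Nagata's proof of that lemma, we substitute monomials of rapidly increasing degrees.

\begin{lma}\label{lma:noether}
Let $q\geq2$ and let $\Sigma\subset Q$ be a closed set satisfying \eqref{dimbound}. There is an automorphism $\Psi(z,w,x)=(z+\eta(w),w,x)$ of $Q$, with
\[
\eta_i\in w_i^{q-1}\bC[w_1^q,\dots,w_n^q],\qquad\sum_iw_i\eta_i=0,
\]
such that $\Psi(\Sigma)$ satisfies \eqref{normalized}.
\end{lma}
\begin{proof}
These automorphisms form a group and preserve \eqref{dimbound}. Let $\Sigma_L$ be the closed subset of $\Sigma$ where $w_j=0$ for $j\notin L$. We treat the sets $L$ in order of increasing size. At the step $L$ we arrange that $z$ is finite on $\Sigma_L$, and that $\dim(\Sigma\cap Q^w_L\cap Q^z_K)\leq|K|-1$ for all $K$. We use an $\eta$ divisible by $y=\prod_{j\in L}w_j$, so that the earlier steps are not disturbed. By those steps $z$ is finite on $\Sigma_L\cap\{y=0\}$.

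If $|L|\leq1$, then \eqref{dimbound} says that $\Sigma_L$ is finite and has no point with $x^2=1$, hence none with $z=0$. There is nothing to do in this case. So let $L=\{1,\dots,k\}$ with $k\geq2$.

\emph{An estimate.} By an \emph{arc} we mean a $\bC((t))$-point of $\Sigma_L$ at which $y\neq0$ and $w$ has a pole. Let $\ell$ denote minus the order in $t$, normalized by $\max_j\ell(w_j)=1$. For a vector, or a family of vectors, $\ell$ is the maximum over all components. There are constants $N\geq2$ and $0<\epsilon\leq1$ such that on every arc
\begin{equation}\label{loj}
\ell(y)\leq-N\quad\Longrightarrow\quad\ell(z)\geq\epsilon .
\end{equation}
Indeed, finiteness on $\{y=0\}$ and the Nullstellensatz give identities
\[
w_j^D+\sum_{i<D}a_{ji}(z)\,w_j^i=y\,g_j(z,w,x)
\]
on $\Sigma_L$, with $D\geq1$. Take $\epsilon\deg a_{ji}<1$ and $N\geq\deg g_j$. If $\ell(z)<\epsilon$, then $\ell(x)\leq1$ by the equation of $Q$. For a $j$ with $\ell(w_j)=1$ the left side has $\ell=D$, whereas the right side has $\ell\leq0$ if $\ell(y)\leq-N$. This proves \eqref{loj}.

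\emph{The choice of $\eta$.} Let $\varepsilon_i$ be the basis vectors of $\bC^n$. For $i\neq j$ in $L$ put
\[
\eta^{ij}=y^q(w_iw_j)^{q-1}(w_j\varepsilon_i-w_i\varepsilon_j),\qquad \kappa_i=\max_{j\neq i}\ell(\eta^{ij}).
\]
Since $\ell(y)-k\leq\ell(w_j)\leq1$, we have on every arc
\begin{equation}\label{kappa}
(3q-1)\ell(y)-2qk\leq\kappa_i\leq q\ell(y)+2q .
\end{equation}
We define finite families $\cV_1,\dots,\cV_k$ of vectors, depending on positive integers $a$ and $b$. The family $\cV_i$ consists of all $G\eta^{ij}$ with $j\neq i$. Here $G$ runs through $w_1^{qa},\dots,w_k^{qa}$ if $i=1$, and through the $qb$-th powers of the nonzero components of the vectors in $\cV_{i-1}$ if $i>1$. With $\nu_i=\ell(\cV_i)$ this gives
\[
\nu_1=qa+\kappa_1,\qquad \nu_i=qb\,\nu_{i-1}+\kappa_i .
\]
By \eqref{kappa} we can choose $a$ so that $\ell(y)>-N$ implies $\nu_1\geq\epsilon$. If $\nu_1>0$, then $\ell(y)>-a-2$, and all $\kappa_i$ are bounded below by a constant. Choose $b$ so that $qb\epsilon+\kappa_i\geq\epsilon$ for all $i$ whenever $\nu_1>0$. Let $\eta$ be a generic linear combination of all the vectors in these families.

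\emph{Finiteness.} Suppose that $z+\eta$ is not finite on $\Sigma_L$. By the valuative criterion it is regular at some $\bC((t))$-point which has no limit in $\Sigma_L$. There $w$ has a pole, for otherwise $z$ and $x$ would be regular. Also $y\neq0$, by the earlier steps. So we have an arc with $\ell(z+\eta)\leq0$.

On this arc all $\nu_i$ are positive. If $\ell(y)>-N$, then $\nu_1\geq\epsilon$, and $\nu_i\geq\epsilon$ for all $i$ by the choice of $b$. If $\ell(y)\leq-N$, then $\ell(\eta)\geq\epsilon$ by \eqref{loj}, so some $\nu_i$ is at least $\epsilon$. In this case all $\kappa$'s are at most $0$, so $\nu_{i-1},\dots,\nu_1$ are positive. The later ones are then at least $\epsilon$, again by the choice of $b$.

Fix $j$ with $\ell(w_j)=1$. For $i\neq j$ the maximum $\kappa_i$ is attained by the $i$-th component of $\eta^{ij}$. So $\cV_i$ contains a vector $G_i\eta^{ij}$ whose $i$-th component $M_i$, a monomial up to sign, has a pole on the arc. Let $\gamma_i$ be the coefficients of these $k-1$ vectors in $\eta$. Let $\gamma'$ denote the other coefficients and $\eta'$ their contribution. Then $z_i+\eta_i=z_i+\eta'_i+\gamma_iM_i$ for $i\in L\setminus\{j\}$. Consider the morphism
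\[
(c,\gamma')\mapsto\Big(\big(-(z_i+\eta_i')/M_i\big)_{i\in L\setminus\{j\}}(c),\ \gamma'\Big),\qquad c\in\Sigma\cap Q^w_L,
\]
to the space of all coefficients. Along our arc, with $\gamma'$ constant, it tends to $(\gamma,\gamma')$. So it is not proper over any neighbourhood of that point. But by \eqref{dimbound} the dimension of its source is at most that of its target, so it is finite over a dense open subset. Only finitely many such morphisms arise, one for each choice of $j$ and the $G_i$. This contradicts the genericity of $\eta$.

\emph{Dimensions.} At a point of $Q^w_L$ the value of $\eta$ runs through the whole hyperplane $\sum w_i\eta_i=0$ of $\bC^L$ as the coefficients vary. The point is moved into $Q^z_K$ only if $z_i+\eta_i=0$ for $i\in L\setminus K$. If $K$ meets $L$, these are $|L\setminus K|$ independent conditions. For generic $\eta$ they leave a set of dimension at most $|L\cap K|-1$. If $K$ does not meet $L$, they force $x^2=1$ and impose $|L|-1$ independent conditions. By the second bound in \eqref{dimbound} no point is then left.
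\end{proof}

\end{document}
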